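\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{fullpage}
\usepackage{times}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\disj}{\text{\textsc{Disj}}}
\newcommand{\ta}{\text{\textsc{TaskAlloc}}}
\newcommand{\eps}{\epsilon}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\E}{\mathbb{E}}
\DeclareMathOperator{\MI}{I}
\DeclareMathOperator{\IC}{IC}
\DeclareMathOperator{\CC}{CC}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bZ}{\mathbf{Z}}

\title{A Short Proof of the Tight Bound for Set Disjointness\\
in the Message Passing Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

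\begin{document}
\maketitle

\begin{abstract}
In the coordinator model, each of $k$ players holds an $n$-bit input and talks
to a central party over a channel of its own. Braverman, Ellen, Oshman, Pitassi
and Vaikuntanathan showed that Set Disjointness has information complexity and
communication complexity $\Omega(nk)$ in this model. Their argument goes through
a protocol simulation and a series of structural lemmas about Hellinger distance.

We give a short, self-contained proof for all $n\ge1$, all $k\ge2$ and every
error below $1/2$. It rests on one observation: the statistical distance by which
a player's bit moves the transcript is the expectation of a fixed $[0,1]$-valued
function of that player's own view. Two applications of this fact, together with
the chain rule and Pinsker's inequality, prove the theorem. The bound for task
allocation follows from the same argument.
\end{abstract}

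\section{Introduction}

When data is spread over many machines joined by point-to-point links, a fact
that many machines need must be sent to each of them separately. Lower bounds
for two parties, or for a shared blackboard, do not see this cost. The
\emph{coordinator model}~\cite{DF92} is the simplest setting that does: $k$
players exchange private messages with a coordinator who has no input, and every
bit on every channel is counted.

The central problem in this model is Set Disjointness, $\disj_{n,k}$, which asks
whether $k$ subsets of $[n]$, one per player, have a common element. Braverman,
Ellen, Oshman, Pitassi and Vaikuntanathan~\cite{BEOPV} proved that for
$k=\Omega(\log n)$ it has information complexity and communication complexity
$\Omega(nk)$, so collecting all the inputs is optimal up to a constant factor.
We give a simpler proof of their theorem, in the following form.

\begin{theorem}\label{thm:main}
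For all $n\ge1$ and $k\ge2$ there is a distribution $\zeta$ such that, for every
$0\le\delta<1/2$,
\[
\IC_{\zeta,\delta}(\disj_{n,k})\ge\frac{(1-2\delta)^2}{24}\,n(k-1)
\qquad\text{and}\qquad
\CC_{\delta}(\disj_{n,k})\ge\frac{(1-2\delta)^3}{144}\,n(k-1).
\]
\end{theorem}

Here $\IC$ is the internal information complexity defined in~\cite{BEOPV}. The
condition $\delta<1/2$ is implicit there, and is necessary because a coin toss
has error $1/2$. Our proof uses only textbook facts of information theory. In
particular, it does not assume the two-party lower bound.

\paragraph{Earlier proofs.}
The $\Omega(n)$ bound for two parties is due to Kalyanasundaram and
Schnitger~\cite{KS92} and Razborov~\cite{Raz92}. Bar-Yossef et al.~\cite{BJKS}
reproved it using information complexity~\cite{CSWY} and Hellinger distance.
Phillips, Verbin and Zhang~\cite{PVZ} obtained strong bounds for coordinate-wise
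problems in the coordinator model and conjectured the bound for disjointness,
which~\cite{BEOPV} then established by extending the method of~\cite{BJKS}.
Chattopadhyay and Mukhopadhyay~\cite{CM} simplified some of the lemmas
of~\cite{BEOPV}, extended the bound to the Tribes function, and removed the
condition $k=\Omega(\log n)$. Ros\'en and Urrutia~\cite{RU} carried the argument
over to a peer-to-peer model. Both papers follow the outline of~\cite{BEOPV},
including its simulation of a protocol for a smaller problem.

\paragraph{What is borrowed and what is simpler.}
We take from~\cite{BEOPV} the hard distribution, with a forced zero in each
column as in~\cite{CM}. The two-term cost, the conditioning in the direct sum
(compare~\cite{BBCR}), and the idea of comparing the players in pairs also come
from~\cite{BEOPV}. Statistical distance has been used for disjointness before,
for two parties in~\cite{RY} and for the blackboard model by Kamath, Price and
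Woodruff~\cite{KPW}. The latter interpret it as the probability that a player
looks at its bit, and this is the idea closest to our main lemma.

Our contribution is Lemma~\ref{lem:key} and the way it is used twice. After
proving rectangularity, \cite{BEOPV} needs four more structural lemmas: a
diagonal lemma, conditional rectangularity, a second diagonal lemma, and a
localization lemma. Lemma~\ref{lem:key} replaces all four, and Hellinger distance
is no longer needed. We also construct no auxiliary protocol, and we pass to
internal information cost without the additive loss of $O(n\log k)$ incurred
in~\cite{BEOPV}.

\paragraph{Organization of the paper.}
Section~\ref{sec:overview} explains the idea and Section~\ref{sec:prelim} gives
the definitions. Section~\ref{sec:sum} splits the cost of a protocol among the
$n$ coordinates, and Section~\ref{sec:one} shows that each coordinate costs
$\Omega(k)$. Section~\ref{sec:final} deduces Theorem~\ref{thm:main}, and
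Section~\ref{sec:task} treats task allocation.

\section{Overview: Whose Bit Gets Read?}\label{sec:overview}

This section is for intuition only. Consider one coordinate, where the task is
to compute the AND of $k$ bits, and pretend that the protocol is a decision tree
that reads the bits one by one.

\paragraph{Many bits are read.}
On the all-ones input, the tree must read every bit. Take two players $i$ and
$z$, and suppose that $i$ is read first. Then $i$ is also read on the input whose
only zero belongs to $z$, because the two runs agree until $z$ is reached. So if
the only zero is placed at random, about half of the players are read on average.

\paragraph{Reading a bit costs information.}
The input distribution mixes this \emph{hard} mode with an \emph{easy} mode in
which the remaining bits are fair coins. Suppose that player $i$ is often read in
the hard mode. If it is also often read in the easy mode, then it reveals a fair
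coin. If it is not, then its conversation tells it something about the mode.
Either way, its channel carries $\Omega(1)$ bits of information.

\paragraph{From trees to protocols.}
For a real protocol we replace the probability that $i$ is read by the
\emph{sensitivity} of $i$, the statistical distance between the transcripts
obtained when its bit is $0$ and when it is $1$. Both arguments above need just
one property: if changing the other players' bits barely changes what $i$ sees,
then it barely changes the sensitivity of $i$. This is Lemma~\ref{lem:key}.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Notation.}
An input is a matrix $X\in\{0,1\}^{k\times n}$. Player $i$ holds the row $X^i$,
the other rows form $X^{-i}$, and $X_j$ is the $j$-th column. Subscripts
${<}j$, ${>}j$ and $-j$ select the coordinates before, after and other than $j$.
We set $\disj_{n,k}(X)=\bigvee_j\bigwedge_i X^i_j$. The column $\bar e_z$ has a
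zero in position $z$ only, and $\bar e_{i,z}$ has zeros in positions $i$ and $z$
only. Random variables other than transcripts are in boldface, logarithms are
binary, and $t^+=\max(t,0)$. Throughout, $\eps=1-2\delta$.

\paragraph{The model.}
All parties have private coins. In each round the coordinator sends a message to
a player of its choice, who replies. Messages are nonempty, self-delimiting
binary strings. At the end the coordinator announces the output. A
$\delta$-error protocol is correct with probability at least $1-\delta$ on every
input. We write $\CC(\Pi)$ for the worst-case total number of bits sent, and
$\CC_\delta$ for its minimum over $\delta$-error protocols.

The transcript $\Pi$ lists all messages with their channels, followed by the
output, and $\Pi^i$ is the concatenation of the messages on channel $i$. A given
transcript $\tau$ occurs exactly when each of the $k+1$ parties acts as $\tau$
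prescribes in response to the messages that $\tau$ delivers to it. These $k+1$
events depend on separate coins, so
\begin{equation}\label{eq:product}
\Pr[\Pi(X)=\tau]=c(\tau)\prod_{i=1}^k q_i(X^i,\tau^i)
\end{equation}
for some nonnegative functions $c,q_1,\dots,q_k$. In particular, the output is
independent of the input given the messages, so including it in $\Pi$ adds no
information about the input.

\paragraph{Information cost.}
As in~\cite{BEOPV}, for $\bX\sim\zeta$ we define
\[
\IC_\zeta(\Pi)=\MI(\bX;\Pi)+\sum_{i=1}^k\MI(\bX^{-i};\Pi^i\mid\bX^i),
\]
and $\IC_{\zeta,\delta}$ is the infimum of this quantity over $\delta$-error
protocols.

\paragraph{Information theory and statistical distance.}
We use the basic properties of entropy and mutual information~\cite{CT}, mainly
the chain rule. The statistical distance is
$\Delta(\bA,\bB)=\sum_v(\Pr[\bA=v]-\Pr[\bB=v])^+$. It is a metric on
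distributions, it does not grow when a function is applied to both arguments, and
\begin{equation}\label{eq:test}
\E\phi(\bA)-\E\phi(\bB)\le\Delta(\bA,\bB)
\qquad\text{for every $\phi$ with values in $[0,1]$.}
\end{equation}
If $\bD$ is a fair bit and $\bA$ is distributed as $\bA_d$ given $\bD=d$, then
\begin{equation}\label{eq:pinsker}
\MI(\bD;\bA)\ge\tfrac12\,\Delta(\bA_0,\bA_1)^2 .
\end{equation}
Indeed, $\MI(\bD;\bA)$ is the average over $d$ of $D_{\rm KL}(\bA_d\|\bA)$.
Pinsker's inequality gives $D_{\rm KL}(\bA_d\|\bA)\ge2\Delta(\bA_d,\bA)^2$, and
$\Delta(\bA_d,\bA)=\Delta(\bA_0,\bA_1)/2$.

\section{The Direct Sum}\label{sec:sum}

The hard distribution $\zeta$ has independent columns. For column $j$, draw a
uniform player $\bZ_j\in[k]$ and an independent mode $\bM_j\in\{0,1\}$ with
$\Pr[\bM_j=1]=1/3$, and put $\bW_j=(\bM_j,\bZ_j)$.
\begin{itemize}
\item Player $\bZ_j$ receives $0$.
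\item The other players receive $1$ if $\bM_j=1$, and independent fair bits if
$\bM_j=0$.
\end{itemize}
Thus every column contains a zero, and the entries of $\bX$ are independent given
$\bW=(\bW_1,\dots,\bW_n)$.

Fix a $\delta$-error protocol $\Pi$ and run it on $\bX$. We will bound from below
the following variant of the switched information cost of~\cite{BEOPV}:
\[
S=\sum_{i=1}^k\Big[\MI(\bX^i;\Pi^i\mid\bW)+\MI(\bW;\Pi^i\mid\bX^i)\Big].
\]
For each column $j$ we attach a \emph{context} to the transcript:
\[
\bC_j=(\bW_{<j},\bX_{>j}),\qquad
\bC^i_j=(\bW_{<j},\bX^i_{>j}),\qquad
\bV_j=(\bC_j,\Pi),\qquad
\bV^i_j=(\bC^i_j,\Pi^i).
\]
We call $\bV^i_j$ the \emph{view} of player $i$. It is a function of $\bV_j$.
The cost of column $j$ is
\[
S_j=\sum_{i=1}^k\Big[\MI(\bX^i_j;\bV^i_j\mid\bW_j)
+\MI(\bW_j;\bV^i_j\mid\bX^i_j)\Big].
\]

\begin{lemma}\label{lem:sum}
$S_1+\dots+S_n\le S$.
\end{lemma}
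\begin{proof}
Since $(\bX_j,\bW_j)$ is independent of $(\bX_{-j},\bW_{-j})$,
\begin{align*}
\MI(\bX^i_j;\bV^i_j\mid\bW_j)
&\le\MI(\bX^i_j;\Pi^i,\bW_{-j},\bX^i_{>j}\mid\bW_j)
=\MI(\bX^i_j;\Pi^i\mid\bW,\bX^i_{>j}),\\
\MI(\bW_j;\bV^i_j\mid\bX^i_j)
&\le\MI(\bW_j;\Pi^i,\bW_{<j},\bX^i_{-j}\mid\bX^i_j)
=\MI(\bW_j;\Pi^i\mid\bX^i,\bW_{<j}).
\end{align*}
By the chain rule, the right-hand sides sum over $j$ to
$\MI(\bX^i;\Pi^i\mid\bW)$ and $\MI(\bW;\Pi^i\mid\bX^i)$.
\end{proof}

\section{The Information Cost of One Column}\label{sec:one}

We now fix $j$, write $\bV,\bV^i$ for $\bV_j,\bV^i_j$, and show that
$S_j=\Omega(k)$.

\paragraph{Notation.}
Let $\bU\in\{0,1\}^k$ be a fixed or random column. We write $\bV(\bU)$ and
$\bV^i(\bU)$ for $\bV$ and $\bV^i$ in the experiment where column $j$ of $\bX$ is
overwritten by an independent sample of $\bU$ before the protocol is run. Let
$\bU_{i\gets a}$ be $\bU$ with its $i$-th bit set to $a$. The \emph{sensitivity}
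of player $i$ at $\bU$ is
\[
s_i(\bU)=\Delta\big(\bV(\bU_{i\gets0}),\bV(\bU_{i\gets1})\big).
\]

\subsection{Sensitivity is determined by the player's view}

\begin{lemma}\label{lem:key}
For every player $i$, all random columns $\bU,\bU'$ and each $b\in\{0,1\}$,
\begin{align}
s_i(\bU)&=\Delta\big(\bV^i(\bU_{i\gets0}),\bV^i(\bU_{i\gets1})\big),
\label{eq:local}\\
s_i(\bU)&\le s_i(\bU')
+\Delta\big(\bV^i(\bU_{i\gets b}),\bV^i(\bU'_{i\gets b})\big).
\label{eq:move}
\end{align}
\end{lemma}
\begin{proof}
Given $\bC_j$, the rows $\bX^1_{-j},\dots,\bX^k_{-j}$ are independent, and the
law of row $r$ depends only on $\bC^r_j$. This is because the columns after $j$
are fixed, and the entries before $j$ are independent given $\bW_{<j}$.
Averaging~\eqref{eq:product} over these rows gives, for every column $u$ and
every value $v=(\gamma,\tau)$,
\[
\Pr[\bV(u)=v]=\Pr[\bC_j=\gamma]\,c(\tau)\prod_{r=1}^k f_r(u^r,v^r).
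\]
Here $v^r=(\gamma^r,\tau^r)$ is the view of player $r$, and $f_r(a,v^r)$ is the
mean of $q_r(\bX^r,\tau^r)$ given $\bC^r_j=\gamma^r$, with $\bX^r_j$ overwritten
by $a$. Now average over $u\sim\bU_{i\gets a}$ and collect all the factors other
than $f_i$ into $g_{\bU}(v)\ge0$, which does not depend on $a$. With
$h_{\bU}(w)=\sum_{v:\,v^i=w}g_{\bU}(v)$ we get
\[
\Pr[\bV(\bU_{i\gets a})=v]=f_i(a,v^i)\,g_{\bU}(v),
\qquad
\Pr[\bV^i(\bU_{i\gets a})=w]=f_i(a,w)\,h_{\bU}(w).
\]
By the definition of $\Delta$, both sides of~\eqref{eq:local} are therefore equal
to
\[
\sum_w\big(f_i(b,w)-f_i(1-b,w)\big)^+\,h_{\bU}(w).
\]
The first factor lies between $0$ and $f_i(b,w)$. It can thus be written as
$\phi(w)f_i(b,w)$, where $\phi$ takes values in $[0,1]$ and \emph{does not depend
on $\bU$}. Hence
\[
s_i(\bU)=\E\,\phi\big(\bV^i(\bU_{i\gets b})\big)\qquad\text{for every $\bU$,}
\]
and~\eqref{eq:move} follows from~\eqref{eq:test}.
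\end{proof}

\subsection{Step I: sensitivity costs information}

Fix $i\ne z$, and let $\bR$ be a uniformly random column with a zero in position
$z$. Put
\[
\alpha=\Delta\big(\bV^i(\bR_{i\gets0}),\bV^i(\bR_{i\gets1})\big),
\qquad
\beta=\Delta\big(\bV^i(\bar e_z),\bV^i(\bR_{i\gets1})\big).
\]
Lemma~\ref{lem:key}, with $\bU=\bar e_z$, $\bU'=\bR$ and $b=1$, gives
$s_i(\bar e_z)\le\alpha+\beta$.

Given $\bZ_j=z$, the pair $(\bM_j,\bX^i_j)$ is uniform on $(0,0)$, $(0,1)$ and
$(1,1)$. In these three cases $\bV^i$ is distributed as $\bV^i(\bR_{i\gets0})$,
$\bV^i(\bR_{i\gets1})$ and $\bV^i(\bar e_z)$, respectively. The event $\bM_j=0$
has probability $2/3$ and leaves $\bX^i_j$ a fair bit. The event $\bX^i_j=1$ has
probability $2/3$ and leaves $\bM_j$ a fair bit. Applying~\eqref{eq:pinsker} on
each of these events,
\[
\MI(\bX^i_j;\bV^i\mid\bM_j,\bZ_j=z)+\MI(\bM_j;\bV^i\mid\bX^i_j,\bZ_j=z)
\ge\frac{\alpha^2+\beta^2}{3}\ge\frac{s_i(\bar e_z)^2}{6}.
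\]
The chain rule gives
$\MI(\bW_j;\bV^i\mid\bX^i_j)\ge\MI(\bM_j;\bV^i\mid\bX^i_j,\bZ_j)$. So averaging
over $z$, dropping the nonnegative terms with $z=i$, and summing over $i$ yields
\begin{equation}\label{eq:step1}
S_j\ge\frac1{6k}\sum_{i=1}^k\sum_{z\ne i}s_i(\bar e_z)^2 .
\end{equation}

\subsection{Step II: every pair contains a sensitive player}

All columns other than $j$ contain a zero, so the correct output is $1$ when
column $j$ is $1^k$ and $0$ when it is $\bar e_i$. The output is part of $\bV$,
so $s_i(1^k)\ge1-2\delta=\eps$. For $z\ne i$, apply~\eqref{eq:move} with
$\bU=1^k$, $\bU'=\bar e_z$ and $b=0$:
\begin{equation}\label{eq:step2}
\eps\le s_i(1^k)
\le s_i(\bar e_z)+\Delta\big(\bV^i(\bar e_i),\bV^i(\bar e_{i,z})\big)
\le s_i(\bar e_z)+s_z(\bar e_i).
\end{equation}
The last inequality holds because $\bV^i$ is a function of $\bV$. Thus each of
the $k(k-1)/2$ pairs $\{i,z\}$ contributes at least $\eps^2/2$ to the double sum
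in~\eqref{eq:step1}, and $S_j\ge\eps^2(k-1)/24$. With Lemma~\ref{lem:sum}, we
have proved:

\begin{theorem}\label{thm:S}
Every $\delta$-error protocol for $\disj_{n,k}$ has $S\ge\eps^2\,n(k-1)/24$.
\end{theorem}

\section{From Switched Cost to Information and Communication}\label{sec:final}

It remains to compare $S$ with the two measures in Theorem~\ref{thm:main}.

\begin{lemma}\label{lem:compare}
$S\le\IC_\zeta(\Pi)$ and $S\le4\CC(\Pi)+2k$.
\end{lemma}
\begin{proof}
The transcript is independent of $\bW$ given $\bX$, and the rows of $\bX$ are
independent given $\bW$. Therefore
\begin{gather*}
\sum_i\MI(\bX^i;\Pi^i\mid\bW)\le\sum_i\MI(\bX^i;\Pi\mid\bW)
\le\MI(\bX;\Pi\mid\bW)\le\MI(\bX,\bW;\Pi)=\MI(\bX;\Pi),\\
\MI(\bW;\Pi^i\mid\bX^i)\le\MI(\bX^{-i},\bW;\Pi^i\mid\bX^i)
=\MI(\bX^{-i};\Pi^i\mid\bX^i),
\end{gather*}
which proves the first inequality. For the second, note that
$S\le2\sum_iH(\Pi^i)$. Writing a $0$ before each bit of $\Pi^i$ and a $1$ at the
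end is a prefix-free encoding, so $H(\Pi^i)\le2\E|\Pi^i|+1$. Finally,
$\sum_i|\Pi^i|\le\CC(\Pi)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The bound on $\IC$ follows from Theorem~\ref{thm:S} and Lemma~\ref{lem:compare}.
For $\CC$ we only have to absorb the term $2k$. Consider the input whose first
column is $1^k$ and whose other columns are zero. Flipping the first bit of
player $i$ changes the answer, but has no effect on a run in which $i$ is never
contacted. So each player is contacted with probability at least $\eps$, and
$\CC(\Pi)\ge\eps k$. Hence $S\le6\CC(\Pi)/\eps$, and Theorem~\ref{thm:S} gives
$\CC(\Pi)\ge\eps^3n(k-1)/144$.
\end{proof}

\section{Application to Task Allocation}\label{sec:task}

In $\ta_{n,k}$~\cite{DKO}, each player can perform some of $n$ tasks, and it is
promised that every task can be performed by someone. The coordinator must assign
each task to a player who can perform it. A reduction in~\cite{BEOPV} gives an
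$\Omega(nk)$ bound when $n$ is large and $k$ is at least a large multiple of
$\log n$. Our argument applies directly, for every $k\ge2$.

\begin{theorem}
For $k\ge2$ and $\delta<1/2$ we have
$\CC_\delta(\ta_{n,k})\ge\eps^2n(k-1)/96-k/2$. This is $\Omega(nk)$ once $n$
exceeds a constant depending only on $\delta$.
\end{theorem}
\begin{proof}
Let $X^i_j=0$ mean that player $i$ can perform task $j$, so that the promise says
that every column contains a zero. The proof of Theorem~\ref{thm:S} used
correctness, and a column without a zero, only to derive~\eqref{eq:step2}. Now
task $j$ must go to $i$ when column $j$ is $\bar e_i$, and to $z$ when it is
$\bar e_z$. The triangle inequality through $\bV(\bar e_{i,z})$ gives
\[
\eps\le\Delta\big(\bV(\bar e_z),\bV(\bar e_i)\big)
\le s_i(\bar e_z)+s_z(\bar e_i),
\]
which is the conclusion of~\eqref{eq:step2}. So again $S\ge\eps^2n(k-1)/24$, and
Lemma~\ref{lem:compare} completes the proof.
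\end{proof}

\end{document}
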